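\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Herm}{\mathrm{He}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the Edgeworth expansion for lattice BRW's]{A short proof of the Edgeworth expansion for lattice branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Branching random walk, Edgeworth expansion, profile, Biggins martingale, local limit theorem}
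\subjclass[2020]{Primary, 60J80; secondary, 60F15, 60G50}

\begin{abstract}
Let $L_n(k)$ count the particles of generation $n$ that a supercritical branching random walk on $\Z$ places at the site $k$. Gr\"ubel and Kabluchko showed that $L_n(k)$ has an almost sure Edgeworth expansion of every order, uniformly in $k$ and locally uniformly in a tilting parameter. We give a short, self-contained proof of their theorem under the original assumptions. It rests on one real-variable estimate: the differences between the occupation numbers and their conditional expectations given the previous generation are summable against an exponential weight in time and space. Their weighted sum controls the transform of the profile along the whole Fourier contour, and one use of Cauchy's coefficient bound then gives all orders of the expansion. The proof uses no earlier result on the Biggins martingale or on Edgeworth expansions. It also shows that the random constant in the error term is integrable.
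\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
A \textit{branching random walk} (BRW) on $\Z$ starts from one particle at the origin. To pass from one generation to the next, each particle is replaced by finitely many children, whose positions relative to the parent form an independent copy of a given point process on $\Z$. Within one family, the number of children and their displacements may depend on each other in any way. We write $L_n(k)$ for the number of particles of generation $n\in\N_0$ at the site $k$, and call $L_n$ the \textit{profile}.

Central and local limit theorems for the BRW are classical; see Asmussen and Kaplan~\cite{AK1,AK2}, Uchiyama~\cite{U} and Biggins~\cite{B}. Gr\"ubel and Kabluchko~\cite[Theorem~2.1]{GK} refined the local limit theorem to a complete almost sure expansion of the exponentially tilted profile in powers of $n^{-1/2}$. From it they derived limit theorems for the occupation numbers, the mode and the height.

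Their proof uses Fourier inversion and needs three facts about the Biggins martingale $W_n$: it converges to an analytic function near the real axis, it does so exponentially fast, and it does not grow too quickly away from the real axis. These are obtained from the results of~\cite{B} on martingales with a complex parameter, and are then combined with estimates from the classical theory of Edgeworth expansions~\cite{P}.

The purpose of this note is to give a proof that needs none of these results. We estimate the fluctuations of the BRW site by site, \textit{before} taking any transform. Since these fluctuations do not depend on the argument of the transform, uniformity in that argument follows from the triangle inequality. The three facts above then come from a single convergent series.

Section~\ref{subsec:assumptions} lists the assumptions. In Section~\ref{sec:results} we state the theorem and compare the argument with earlier work. Section~\ref{sec:proofs} contains the proof.

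\subsection{Assumptions on the branching random walk}\label{subsec:assumptions}
Put $\vartheta(k)=\E L_1(k)$ and
$$
m(z)=\sum_{k\in\Z}\vartheta(k)\eee^{zk},
\qquad
\Lambda_n(z)=\sum_{k\in\Z}L_n(k)\eee^{zk},
\qquad
W_n(z)=\frac{\Lambda_n(z)}{m(z)^n}.
$$
The sequence $W_n$ is the \textit{Biggins martingale}. The following five assumptions, and their labels, are those of~\cite{GK}.

\vspace*{2mm}
\noindent
\textsc{Assumption A:} The support of $\vartheta$ has more than one point.

\vspace*{2mm}
\noindent
\textsc{Assumption B:} Every particle has at least one child, and $1<m(0)<\infty$.

\vspace*{2mm}
\noindent
\textsc{Assumption C:} The interior $\cD$ of $\{\beta\in\R\colon m(\beta)<\infty\}$ contains $0$.

\vspace*{2mm}
Thus $m$ is analytic in the strip $\Re z\in\cD$, and $\E\Lambda_n(\beta)=m(\beta)^n$ for $\beta\in\cD$. Let $\varphi=\log m$ on $\cD$. Then $\varphi''(\beta)>0$, since this is the variance of the non-degenerate distribution $k\mapsto\vartheta(k)\eee^{\beta k}/m(\beta)$. The function $\beta\varphi'(\beta)-\varphi(\beta)$ is negative at $0$ and has derivative $\beta\varphi''(\beta)$. Hence
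\begin{equation}\label{eq:interval}
(\beta_-,\beta_+):=\{\beta\in\cD\colon \beta\varphi'(\beta)<\varphi(\beta)\}
\end{equation}
is an open interval around $0$.

\vspace*{2mm}
\noindent
\textsc{Assumption D:} For some $p>1$, the function $\beta\mapsto\E[W_1(\beta)^p]$ is locally bounded on $(\beta_-,\beta_+)$.

\vspace*{2mm}
\noindent
\textsc{Assumption E:} The support of $\vartheta$ lies in no set $a+h\Z$ with integers $a$ and $h\geq2$.

\vspace*{2mm}
Almost surely, $W_n$ converges to an analytic function $W_\infty$ in a complex neighborhood of $(\beta_-,\beta_+)$; see~\cite{B,U}. This fact is needed to state the theorem, and Lemma~\ref{lem:transform} below proves it again.

\section{Results}\label{sec:results}

\subsection{Asymptotic expansion of the profile}
For $\beta\in(\beta_-,\beta_+)$ we write
$$
\kappa_j=\varphi^{(j)}(\beta),\qquad \mu=\kappa_1,\qquad \sigma=\sqrt{\kappa_2},\qquad
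x_n(k)=\frac{k-\mu n}{\sigma\sqrt n},
$$
leaving the dependence on $\beta$ implicit. With $[w^j]$ denoting the coefficient of $w^j$ in a power series, set
\begin{equation}\label{eq:b}
R(w)=\sum_{h=1}^\infty\frac{\kappa_{h+2}}{(h+2)!}\,w^h,
\qquad
b_{j,l}=\frac1{l!}\,[w^j]\Bigl(W_\infty(\beta+w)R(w)^l\Bigr).
\end{equation}
Since $R(0)=0$, we have $b_{j,l}=0$ for $l>j$. Let $\Herm_h(x)=\eee^{x^2/2}(-\frac{\dd}{\dd x})^h\eee^{-x^2/2}$ be the Hermite polynomials, and define
\begin{equation}\label{eq:F}
F_j(x;\beta)=\sum_{l=0}^j b_{j,l}\,\frac{\Herm_{j+2l}(x)}{\sigma^{j+2l}}.
\end{equation}
This is a polynomial in $x$ of degree at most $3j$. Its coefficients involve only $\kappa_2,\ldots,\kappa_{j+2}$ and, linearly, $W_\infty(\beta),\ldots,W_\infty^{(j)}(\beta)$.

\begin{theorem}\label{theo:main}
Let Assumptions A--E hold, let $r\in\N_0$, and let $K\subset(\beta_-,\beta_+)$ be compact. There is a random variable $M\geq 0$ with $\E M<\infty$ such that, almost surely, for all $n\geq1$,
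\begin{equation}\label{eq:main}
\sup_{\beta\in K}\sup_{k\in\Z}
\Biggl|\eee^{\beta k-\varphi(\beta)n}L_n(k)
-\frac{\eee^{-\frac12x_n^2(k)}}{\sigma\sqrt{2\pi n}}\sum_{j=0}^r\frac{F_j(x_n(k);\beta)}{n^{j/2}}\Biggr|
\leq\frac{M}{n^{(r+2)/2}}.
\end{equation}
In particular, the left-hand side is almost surely $o(n^{-(r+1)/2})$.
\end{theorem}

The last assertion is Theorem~2.1 of~\cite{GK}. Writing $W,W',W''$ for $W_\infty$ and its derivatives at $\beta$, we read off from~\eqref{eq:F} that
\begin{align*}
F_0&=W,\qquad
F_1=\frac{W'}{\sigma}\Herm_1+\frac{\kappa_3W}{6\sigma^3}\Herm_3,\\
F_2&=\frac{W''}{2\sigma^2}\Herm_2+\frac{\kappa_4W+4\kappa_3W'}{24\sigma^4}\Herm_4+\frac{\kappa_3^2W}{72\sigma^6}\Herm_6.
\end{align*}

\begin{remark}
The polynomials~\eqref{eq:F} agree with those of~\cite{GK} for every $j$. There one defines $\tilde P_j$ by $\sum_j\tilde P_j(y)u^j=\eee^{y^2R(uy)}$, forms the polynomial
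$$
\sum_{h=0}^j\frac{W_\infty^{(h)}(\beta)}{h!}\,y^h\tilde P_{j-h}(y)
=[u^j]\Bigl(W_\infty(\beta+uy)\eee^{y^2R(uy)}\Bigr)
=\sum_{l=0}^jb_{j,l}\,y^{j+2l},
$$
and replaces each power $y^h$ by $\sigma^{-h}\Herm_h(x)$. The coefficient of $x^{3j}$ in $F_j$ is $W_\infty(\beta)(\kappa_3/(6\sigma^3))^j/j!$. The degree $3j$ stated in~\cite{GK} is therefore exact unless this number vanishes.
\end{remark}

\subsection{Related results and comparison of methods}
Kabluchko, Marynych and Sulzbach~\cite[Theorem~2.1]{KMS} extended the expansion to general random profiles, in a setting close to mod-$\varphi$ convergence~\cite{FMN}. Their theorem takes the convergence of $W_n$, its speed, and a bound away from the real axis as hypotheses (A2--A4 there), so for a BRW these still have to be proved. For expansions of fixed low order under weak moment conditions, see Gao and Liu~\cite{GL} and Gao~\cite{G}. For expansions of every order when the motion is Gaussian, see R\'ev\'esz, Rosen and Shi~\cite{RRS} and Hou, Ren and Song~\cite{HRS}.

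Our argument shortens that of~\cite{GK} in two places.
\begin{enumerate}
\item Lemmas~\ref{lem:moment}--\ref{lem:transform} replace the results imported there from~\cite{B}: two moment bounds for complex martingales, a maximal inequality on discs, and the analyticity of $W_\infty$. They also replace the two separate arguments built on these results, one near the real axis and one away from it.
\item The single inequality~\eqref{eq:taylor} replaces the two lemmas imported from~\cite{P}, the check that they are uniform in $\beta$, the multiplication of two expansions with remainders, and the cut-off at $n^{1/7}$.
\end{enumerate}

Several ideas are borrowed. The use of a conditional $p$-th moment inequality in each generation, with the resulting rate $m(p\beta)^{1/p}$, comes from Biggins~\cite{B}, who applies it to the increments of $W_n$. Comparing particle counts with their conditional expectations goes back at least to~\cite{AK1,AK2}, and Janson~\cite{J} uses a decomposition into one-step differences for lattice Crump--Mode--Jagers processes. The Fourier inversion is as in~\cite{GK}, and Cauchy's bound is a classical way to control remainders in Laplace's method. What we add is the observation that the weighted sum in Lemma~\ref{lem:key} dominates every random quantity in the proof.

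\section{Proofs}\label{sec:proofs}

\subsection{Notation and method of proof}
Fix $\beta_0\in(\beta_-,\beta_+)$. By compactness, it is enough to prove~\eqref{eq:main} for $K=[\beta_0-\delta,\beta_0+\delta]$ with some deterministic $\delta=\delta(\beta_0)>0$. A general $K$ is covered by finitely many such intervals, and we add up the corresponding variables $M$.

Let $\cF_n$ be the $\sigma$-field of generations $0,\ldots,n$. Define the \textit{innovations} by $\Delta_0=L_0$ and, for $n\geq1$,
\begin{equation}\label{eq:innov}
\Delta_n(k)=L_n(k)-\E[L_n(k)\mid\cF_{n-1}]=L_n(k)-\sum_{l\in\Z}L_{n-1}(l)\vartheta(k-l).
\end{equation}
In Section~\ref{subsec:innov} we show that a weighted sum $S$ of all the $|\Delta_n(k)|$ has finite mean. From then on the argument is deterministic and applies to every realization with $S<\infty$.

\subsection{Summability of the innovations}\label{subsec:innov}
The first lemma is a form of the von Bahr--Esseen inequality~\cite{vBE}. We include the standard proof by symmetrization.

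\begin{lemma}\label{lem:moment}
Let $1\leq p\leq2$ and let $Y_1,\ldots,Y_N\geq0$ be independent random variables with finite $p$-th moments. Then $\E|\sum_i(Y_i-\E Y_i)|^p\leq2\sum_i\E Y_i^p$.
\end{lemma}

\begin{proof}
Let $(Y_i')$ be an independent copy of $(Y_i)$ and put $X_i=Y_i-Y_i'$. Let $\xi_i$ be independent fair signs, independent of everything else. By Jensen's inequality, the symmetry of the $X_i$, and Jensen's inequality for the average over the signs,
$$
\E\Bigl|\sum_i(Y_i-\E Y_i)\Bigr|^p
\leq\E\Bigl|\sum_iX_i\Bigr|^p
=\E\Bigl|\sum_i\xi_iX_i\Bigr|^p
\leq\E\Bigl(\sum_iX_i^2\Bigr)^{p/2}.
$$
Finally, $(\sum_iX_i^2)^{p/2}\leq\sum_i|X_i|^p\leq\sum_i\bigl(Y_i^p+(Y_i')^p\bigr)$.
\end{proof}

\begin{lemma}\label{lem:key}
There are $\eps>0$ with $\beta_0\pm2\eps\in(\beta_-,\beta_+)$, and $\lambda\in(0,m(\beta_0))$, such that
$$
S:=\sum_{n=0}^\infty\sum_{k\in\Z}\lambda^{-n}\eee^{\beta_0k+\eps|k|}\,|\Delta_n(k)|
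$$
has finite expectation.
\end{lemma}

\begin{proof}
By~\eqref{eq:interval}, the function $p\mapsto\varphi(p\beta_0)/p$ has negative derivative at $p=1$. Assumption~D remains true when $p$ is decreased, so we may take $p\in(1,2]$ in it such that $p\beta_0\in\cD$ and $m(p\beta_0)^{1/p}<m(\beta_0)$. Choose
$$
m(p\beta_0)^{1/p}<\lambda_0<\lambda<m(\beta_0).
$$
By continuity, there is an $\eps>0$ such that both points $\beta=\beta_0\pm2\eps$ lie in $(\beta_-,\beta_+)$ and satisfy $m(p\beta)\leq\lambda_0^p$.

Let $\beta$ be one of these two points. Since $L_1(h)\leq\eee^{-\beta h}\Lambda_1(\beta)$, we have $\E[L_1(h)^p]\leq A\eee^{-p\beta h}$ for all $h\in\Z$, where $A=\E[\Lambda_1(\beta)^p]<\infty$. Given $\cF_{n-1}$, the variable $L_n(k)$ is a finite sum of independent terms, one for each particle of generation $n-1$. A particle at $l$ contributes a copy of $L_1(k-l)$. Lemma~\ref{lem:moment} therefore gives, for $n\geq 1$,
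$$
\E\bigl[|\Delta_n(k)|^p\bigm|\cF_{n-1}\bigr]
\leq2A\sum_{l\in\Z}L_{n-1}(l)\eee^{-p\beta(k-l)}
=2A\eee^{-p\beta k}\Lambda_{n-1}(p\beta).
$$
Taking expectations and $p$-th roots, we get $\E|\Delta_n(k)|\leq C\lambda_0^n\eee^{-\beta k}$ with $C$ independent of $n$ and $k$. With $C\geq1$, this also holds for $n=0$. Now use $\beta=\beta_0+2\eps$ for $k\geq0$ and $\beta=\beta_0-2\eps$ for $k<0$ to obtain
\[
\E S\leq C\sum_{n=0}^\infty\Bigl(\frac{\lambda_0}{\lambda}\Bigr)^n\sum_{k\in\Z}\eee^{-\eps|k|}<\infty.\qedhere
\]
\end{proof}

\subsection{Bounds on the transform of the profile}
Keep $\eps$, $\lambda$ and $S$ from Lemma~\ref{lem:key}, and fix a realization with $S<\infty$. The set
$$
U=\{z\in\bC\colon|\Re z-\beta_0|<\eps,\ |m(z)|>\lambda\}
$$
is a deterministic open neighborhood of $\beta_0$.

\begin{lemma}\label{lem:transform}
For $|\Re z-\beta_0|<\eps$ and $n\in\N_0$,
\begin{equation}\label{eq:far}
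|\Lambda_n(z)|\leq S\max\{\lambda,|m(z)|\}^n.
\end{equation}
On $U$, the functions $W_n$ converge locally uniformly to an analytic function $W_\infty$, and
\begin{equation}\label{eq:near}
|W_\infty(z)|\leq S,\qquad|\Lambda_n(z)-m(z)^nW_\infty(z)|\leq S\lambda^n.
\end{equation}
\end{lemma}

\begin{proof}
Let $D_n(z)=\sum_k\Delta_n(k)\eee^{zk}$. Then $D_0=\Lambda_0$, and $D_n=\Lambda_n-m\Lambda_{n-1}$ by~\eqref{eq:innov}. Also, $|\eee^{zk}|\leq\eee^{\beta_0k+\eps|k|}$. Hence
$$
\Lambda_n(z)=\sum_{j=0}^nD_j(z)m(z)^{n-j}
\qquad\text{and}\qquad
\sum_{j=0}^\infty\lambda^{-j}|D_j(z)|\leq S,
$$
which gives~\eqref{eq:far}. For $z\in U$, the same two relations show that $W_n(z)$ is the $n$-th partial sum of the absolutely convergent series $W_\infty(z):=\sum_{j\geq0}D_j(z)m(z)^{-j}$, that $|W_\infty(z)|\leq S$, and that $|W_\infty(z)-W_n(z)|\leq S(\lambda/|m(z)|)^n$. This proves~\eqref{eq:near} and the locally uniform convergence. Each $W_n$ is analytic on $U$, and hence so is $W_\infty$.
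\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
Choose $\delta\in(0,\pi)$ and $c>0$ so small that the closed disc $|z-\beta_0|\leq3\delta$ lies in $U$ and $\Re\varphi''\geq2c$ on it. Here $\varphi=\log m$ is continued analytically to the disc, on which $m$ has no zeros. Let $K=[\beta_0-\delta,\beta_0+\delta]$. In what follows, $\beta\in K$, $k\in\Z$ and $n\geq1$ are arbitrary, and $x=x_n(k)$.

\vspace*{2mm}
\noindent
\textsc{Step 1: Fourier inversion.}
For $0<|t|\leq\pi$ we have $|m(\beta+it)|<m(\beta)$. Otherwise $h\mapsto\eee^{ith}$ would be constant on the support of $\vartheta$, which would then lie in a coset of the proper subgroup $\{h\in\Z\colon\eee^{ith}=1\}$, contrary to Assumption~E. Moreover, $\lambda<m(\beta)$ because $K\subset U$. By compactness,
$$
\rho:=\max_{\beta\in K}\ \max_{\delta\leq|t|\leq\pi}\frac{\max\{\lambda,|m(\beta+it)|\}}{m(\beta)}<1.
$$
In the inversion formula
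$$
\eee^{\beta k-\varphi(\beta)n}L_n(k)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\Lambda_n(\beta+it)}{m(\beta)^n}\,\eee^{-itk}\,\dd t
$$
we apply~\eqref{eq:far} for $|t|>\delta$ and~\eqref{eq:near} for $|t|\leq\delta$. This yields
\begin{equation}\label{eq:reduction}
\bigl|\eee^{\beta k-\varphi(\beta)n}L_n(k)-I\bigr|\leq S\rho^n,
\end{equation}
where
$$
I=\frac1{2\pi}\int_{-\delta}^{\delta}W_\infty(\beta+it)\,\eee^{n(\varphi(\beta+it)-\varphi(\beta))-itk}\,\dd t.
$$

\vspace*{2mm}
\noindent
\textsc{Step 2: Cauchy's bound.}
For complex $|w|\leq2\delta$, Taylor's formula gives $\varphi(\beta+w)-\varphi(\beta)=\mu w+w^2g(w)$ with
$$
g(w)=\int_0^1(1-\tau)\varphi''(\beta+\tau w)\,\dd\tau=\frac{\sigma^2}2+R(w).
$$
In particular, $\Re g(w)\geq c$. For real $s$ define
$$
H_s(w)=W_\infty(\beta+w)\,\eee^{-s^2g(w)},\qquad|w|\leq2\delta.
$$
Since $k-\mu n=\sigma x\sqrt n$, the substitution $t=s/\sqrt n$ turns $I$ into
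\begin{equation}\label{eq:I}
I=\frac1{2\pi\sqrt n}\int_{|s|\leq\delta\sqrt n}H_s\Bigl(\frac{is}{\sqrt n}\Bigr)\eee^{-i\sigma xs}\,\dd s.
\end{equation}
The function $H_s$ is analytic in $w$. Expanding $\eee^{-s^2R(w)}$ and using~\eqref{eq:b}, we find its Taylor coefficients:
\begin{equation}\label{eq:a}
a_j(s):=[w^j]H_s(w)=\eee^{-\sigma^2s^2/2}\sum_{l=0}^jb_{j,l}\,(is)^{2l}.
\end{equation}
By~\eqref{eq:near} we have $|H_s(w)|\leq S\eee^{-cs^2}$ for $|w|\leq2\delta$, so Cauchy's bound gives $|a_j(s)|\leq S\eee^{-cs^2}(2\delta)^{-j}$. Consequently, for \textit{all} $w\in\bC$,
\begin{equation}\label{eq:taylor}
\Biggl|H_s(w)\mathbf 1_{\{|w|\leq\delta\}}-\sum_{j=0}^ra_j(s)w^j\Biggr|
\leq2S\eee^{-cs^2}\Bigl(\frac{|w|}\delta\Bigr)^{r+1},
\end{equation}
where the first term is read as $0$ for $|w|>\delta$. Indeed, the left-hand side equals $|\sum_{j>r}a_j(s)w^j|$ if $|w|\leq\delta$, and $|\sum_{j\leq r}a_j(s)w^j|$ if $|w|>\delta$. In both cases $(|w|/\delta)^j\leq(|w|/\delta)^{r+1}$ for every $j$ in the sum, and the factors $2^{-j}$ add up to at most $2$.

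\vspace*{2mm}
\noindent
\textsc{Step 3: Integration.}
Using~\eqref{eq:taylor} with $w=is/\sqrt n$ in~\eqref{eq:I}, we obtain
\begin{equation}\label{eq:integrated}
\Biggl|I-\sum_{j=0}^r\frac{n^{-(j+1)/2}}{2\pi}\int_\R a_j(s)(is)^j\eee^{-i\sigma xs}\,\dd s\Biggr|
\leq\frac{C_rS}{n^{(r+2)/2}},
\end{equation}
where $C_r=\pi^{-1}\delta^{-r-1}\int_\R|s|^{r+1}\eee^{-cs^2}\dd s$. For $h\in\N_0$,
$$
\frac1{2\pi}\int_\R(is)^h\eee^{-\sigma^2s^2/2-i\sigma xs}\,\dd s
=\frac{\eee^{-x^2/2}}{\sigma\sqrt{2\pi}}\cdot\frac{\Herm_h(x)}{\sigma^h},
$$
as one sees by applying $(-\frac1\sigma\frac{\dd}{\dd x})^h$ to the case $h=0$. By~\eqref{eq:a} and~\eqref{eq:F}, the sum in~\eqref{eq:integrated} is therefore
$$
\frac{\eee^{-x^2/2}}{\sigma\sqrt{2\pi n}}\sum_{j=0}^r\frac{F_j(x;\beta)}{n^{j/2}}.
$$
The constants $\rho$ and $C_r$ are deterministic and do not depend on $\beta\in K$, $k$ or $n$. Hence~\eqref{eq:reduction} and~\eqref{eq:integrated} prove~\eqref{eq:main} with
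$$
M=S\Bigl(C_r+\sup_{n\geq1}n^{(r+2)/2}\rho^n\Bigr),
$$
which is integrable by Lemma~\ref{lem:key}.\qed

\end{document}
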